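# Critical Load of a Finite Fiber Bundle to All Orders in the Bundle Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete finite size expansion of the critical load of the equal load sharing fiber bundle model. We apply it to thresholds with density $p(b)\sim b^{-1}$ between $10^{-\beta}$ and $10^{\beta}$, for which Roy, Kundu and Manna fitted a single correction $N^{-1/\nu(\beta)}$. The results are as follows. (i) For a general smooth threshold distribution, both the mean and the distribution of the strength have asymptotic expansions to all orders. The coefficients are Airy integrals generated by an explicit recursion. (ii) The term following the known $N^{-2/3}$ correction is always $-x_c/(6N)$, where $x_c$ is the stress per intact fiber at the maximum of the load curve. The $N^{-4/3}$ term is also found in closed form. (iii) For the $b^{-1}$ density, an expansion to all orders also holds across the brittle transition at $\beta_u=1/(2\ln10)$, and its first two scaling functions are computed. The exponent is $\nu=3/2$ for $\beta\ge\beta_u$ and $\nu=1$ for $\beta<\beta_u$. Apparent values above $3/2$ are a crossover effect.

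## 1. Introduction

The strength of a disordered material is always measured on a finite sample. To extrapolate such measurements one must know how the strength depends on the sample size. The fiber bundle model with equal load sharing (ELS) is the simplest setting for this question [1,2].

The bundle consists of $N$ parallel fibers. Their breaking thresholds are independent, with cumulative distribution $P(b)$, and the intact fibers share the load equally. With the thresholds ordered as $b_{(1)}<\dots<b_{(N)}$, the strength and the mean critical load per fiber are

$$S_N=\max_{1\le n\le N} n\,b_{(N-n+1)},\qquad \sigma_c(N)=\langle S_N\rangle/N. \tag{1}$$

Daniels showed that $S_N$ is asymptotically normal and that $S_N/N$ tends to the maximum $\sigma_c$ of the load curve $x[1-P(x)]$ [1]. Work by Smith, McCartney, Barbour, Daniels and Skyrme [3–7] gave the leading corrections to the mean and the variance. In particular,

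$$\sigma_c(N)=\sigma_c+CN^{-2/3}+o(N^{-2/3}). \tag{2}$$

The constant $C$ comes from the maximum of a Brownian motion minus a parabola, whose law is known in terms of Airy functions [6,8–11]. Barbour's refined approximation has error of order $N^{-1/2}\ln N$, comparable to the error of replacing the discrete process by a Brownian motion [5]. This does not resolve a $1/N$ term in Eqn. (2). To our knowledge no further term of the mean has been determined.

Roy, Kundu and Manna [12] studied the density $p(b)\sim b^{-1}$ on $[10^{-\beta},10^\beta]$. They found that the bundle is brittle below $\beta_u=1/(2\ln 10)$, and they fitted their simulations to

$$\sigma_c(\beta,N)-\sigma_c(\beta)\propto N^{-1/\nu(\beta)}. \tag{3}$$

The fitted exponent rises to about $1.63$ and then returns to $1.5$. The data collapse when plotted against $(\beta-\beta_u)N^{0.33}$.

Here we replace Eqns. (2) and (3) by complete expansions with controlled errors. We solve the discrete problem order by order, using Groeneboom's solution of the Brownian problem [8,9] and Janson's reduction of Airy integrals [11]. Related expansions are known for random walks below a straight boundary [13] and for Brownian motion below a perturbed boundary [14]. The form of our series was suggested by high frequency diffraction, where similar Airy integrals occur [15].

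Section 2 gives an exact recursion for the strength, and section 3 solves it to all orders. Section 4 derives the finite size corrections. Section 5 treats the highly disordered bundle and its brittle transition, and section 6 is a summary.

## 2. Recursion for the Strength

We assume the following.

- $P$ is continuous and has finite moments of all orders.
- The load curve has a unique global maximum, at $x_c$, with negative second derivative.
- $P$ is infinitely differentiable near $x_c$.

Put $q=1-P(x_c)$, so that $0<q<1$ and $\sigma_c=x_cq$. The shape of the maximum is described by

$$\psi(s)=-\ln\frac{e^s[1-P(x_ce^s)]}{q}=\kappa\Big(\frac{s^2}{2}+\gamma_3\frac{s^3}{6}+\gamma_4\frac{s^4}{24}+\cdots\Big),\qquad\kappa>0. \tag{4}$$

Fix $s_0>0$ so small that, for $|s|\le s_0$, $\psi$ is smooth and $\psi'(s)/s$ lies between two positive constants.

We write $T=\ln N$ and call a quantity *negligible* if it is smaller than every power of $1/N$. The sign $\simeq$ denotes an asymptotic series. The letters $c,C$ denote positive constants that may depend on the order of the expansion.

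We have $S_N=\sup_x x\,n(x)$, where $n(x)$ counts the thresholds that are at least $x$. Outside an event of negligible probability, no threshold exceeds $N^{1/4}$, and the Dvoretzky–Kiefer–Wolfowitz inequality gives

$$|n(x)-N[1-P(x)]|\le T\sqrt N\quad\text{for all }x.$$

Then $|S_N/x_c-Nq|\le 2T\sqrt N$. The exceptional event contributes negligibly to the mean, by $S_N\le\sum b_i$ and the Cauchy–Schwarz inequality. It therefore suffices to study the event $S_N>x_cm$ for real $m$ with $|m-Nq|\le3T\sqrt N$.

Set $Y_n=-\ln[1-P(b_{(N-n)})]$ and $Y_N=0$. These are order statistics of unit exponential variables. By Rényi's representation, the increments $Y_{n-1}-Y_n$ are independent exponentials of mean $1/n$. Almost surely, $S_N>x_cm$ holds exactly when there is a *crossing* $Y_{n-1}>a_n$ for some $n$, where

$$a_n=-\ln[1-P(x_cm/n)]=-\ln q+s+\psi(s),\qquad s=\ln(m/n). \tag{5}$$

The estimate on $n(x)$ shows that crossings with $|s|>s_0$ have negligible probability, and we discard them.

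Let $G_n(w)$ be the probability of a crossing at some index $j\le n$, given the gap $a_n-Y_n=w\ge0$. Put $d_n=a_{n-1}-a_n\ge0$. Conditioning on one increment gives

$$G_n(w)=e^{-nw}+\int_0^w ne^{-n(w-v)}G_{n-1}(v+d_n)\,dv. \tag{6}$$

Equivalently,

$$G_n(w)+\frac1nG_n'(w)=G_{n-1}(w+d_n),\qquad G_n(0)=1. \tag{7}$$

The boundary condition is exact, so no separate overshoot correction is needed. We introduce the scaled time $t$ and the scaled gap $\xi$ by

$$\epsilon=(\kappa^2m)^{-1/3},\qquad s=\epsilon t,\qquad w=\kappa\epsilon^2\xi. \tag{8}$$

**Localization.** The variables $X_n=(a_n-Y_{n-1})/(\kappa\epsilon^2)$ have independent increments, and a crossing means $X_n<0$. Each step advances $t$ by an amount of order $\epsilon^2$. For $|g|\le T$,

$$\ln\langle e^{g(X_{n-1}-X_n)}\rangle=g\epsilon^2\,[v_nt+O(\epsilon^2)]+O(g^2\epsilon^2),$$

where $v_n$ lies between two positive constants. Apply the maximal inequality to the resulting exponential supermartingales, with $g=cT$, $g=-cT$ and $g=-1$ in turn. This gives three facts.

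(a) If a crossing occurs before time $-T$, then $X_n<0$ also at time $-T/2$, except with probability $O(e^{-cT^3})$.

(b) If $X_n\ge0$ at time $T$, then $X_n\ge T$ from time $2T$ onwards, except with probability $O(e^{-cT^3})$.

(c) For $|t|\le T$ one has $G_n(w)\le e^{CT^2-\xi}$.

**Exponential solutions.** Put $R_n(\vartheta)=\Gamma(n+1)/\Gamma(n+1-\vartheta)$. Since $R_{n-1}/R_n=1-\vartheta/n$, the function

$$\frac{R_n(\vartheta)}{R_m(\vartheta)}\,e^{\vartheta(a_n+\ln q-w)}=e^{K(t,\theta)-\theta\xi},\qquad\theta=\kappa\epsilon^2\vartheta, \tag{9}$$

solves the recursion in Eqn. (7) exactly, though not its boundary condition. Stirling's series, with the Bernoulli polynomials $B_j$, gives

$$K\simeq\vartheta\psi(s)-\sum_{j\ge1}\frac{B_{j+1}(\vartheta)-B_{j+1}(0)}{j(j+1)m^j}(e^{js}-1)\simeq K_0+\sum_{j\ge1}\epsilon^j\theta\,k_j(t,\theta). \tag{10}$$

The $k_j$ are polynomials, and

$$\begin{aligned}
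K_0&=\tfrac12\theta t^2-\tfrac12\theta^2t,\\
k_1&=\tfrac16\gamma_3t^3-\tfrac14t^2\theta-\tfrac13\kappa t\theta^2,\\
k_2&=\tfrac1{24}\gamma_4t^4-\tfrac1{12}t^3\theta-\tfrac13\kappa t^2\theta^2-\tfrac14\kappa^2t\theta^3+\tfrac12\kappa t.
\end{aligned}\tag{11}$$

We define polynomials $Q_j(t,\theta)$ by $e^{K-K_0}\simeq1+\sum_{j\ge1}\epsilon^j\theta Q_j$. Thus $Q_1=k_1$ and $Q_2=k_2+\frac12\theta k_1^2$.

## 3. Solution to All Orders

Let $W$ be a standard Brownian motion. Let $f(t,\xi)$ be the probability that $\sup_{u\ge0}[W(u)-tu-u^2/2]$ exceeds $\xi$. With $\Theta=-\partial_\xi$, it satisfies

$$\partial_tf=(t\Theta-\tfrac12\Theta^2)f,\qquad f(t,0)=1. \tag{12}$$

**A family of solutions.** Put $A(z)=2^{-1/6}\mathrm{Ai}(2^{1/3}z)$ and $y=A'/A$, so that $A''=2zA$. Polynomials $U(z,y)$ are closed under the derivative $\partial=\partial_z+(2z-y^2)\partial_y$. For each such polynomial define

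$$\varphi_U(t,\xi)=\frac{\sqrt2\,e^{t^3/6}}{2\pi i}\int_{-i\infty}^{i\infty}e^{-t(z+\xi)}A(z+\xi)\,\frac{U}{A(z)^2}\,dz. \tag{13}$$

On the imaginary axis $1/A$ decays like $e^{-c|z|^{3/2}}$, and $|A(z+\xi)/A(z)|\le C(1+|z|)e^{-c\xi^{3/2}}$ for $\xi\ge0$. These bounds justify the integrations by parts and the exchanges of integrals below.

The one result that we need about $f$ is that $\Theta f=\varphi_1$, the function (13) with $U=1$. This is Groeneboom's formula [8], in the form given in section 2 of Ref. [9], rescaled to the parabola $u^2/2$.

The operators $\Theta$ and $Z=\frac12(\Theta-t)^2-\xi$ map solutions of the differential equation (12) to solutions. From Eqn. (13),

$$\Theta\varphi_U=\varphi_{(\partial-2y)U},\qquad Z\varphi_U=\varphi_{zU}. \tag{14}$$

Now $(\partial-2y)^l1$ equals $(-1)^l(l+1)!\,y^l$ plus terms with lower powers of $y$. Hence every $\varphi_U$ is a polynomial in $Z$ and $\Theta$ applied to $\Theta f$. In particular it solves the differential equation (12).

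For $g>0$ we have $-tu-u^2/2\le\frac12(g-t)_+^2-gu$, and therefore $f\le\exp[-2g\xi+g(g-t)_+^2]$. Take $g=1$ and $g=t$. Then apply the standard interior and boundary estimates for parabolic equations [16] on cylinders of radius $1/(1+|t|)$. For every differential operator $D$ with coefficients polynomial in $t$ and $\xi$, this gives

$$\begin{aligned}|Df|&\le C(1+|t|)^C\min\{1,e^{C(1+t^2)-\xi}\},\\ |Df|&\le Ct^Ce^{-t\xi}\qquad(t\ge1).\end{aligned}\tag{15}$$

**Moments.** Define

$$\mathcal I[U]=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{U}{A^2}\,dz.$$

For $t\le-2$ and complex $|\theta|\le1$ we claim that

$$\int_0^\infty e^{\theta\xi}\varphi_U\,d\xi=e^{K_0+\theta^3/6}\,\mathcal I[e^{-\theta z}U]+O(e^{t^3/6}). \tag{16}$$

Put $p=\theta-t$. The $\xi$ integral in Eqn. (13) gives $e^{-\theta z}\int_z^{z+\infty}e^{pv}A(v)\,dv$. The Laplace transform of the Airy function shows that

$$\int_z^{z+\infty}e^{pv}A\,dv=2^{-1/2}e^{p^3/6}-\int_{-\infty}^0e^{pv}A\,dv-\int_0^ze^{pv}A\,dv.$$

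The last two terms are at most $C(1+|z|)^2e^{|z|}|A(z)|$, uniformly in $t$, so they contribute $O(e^{t^3/6})$. The first term gives the main term of Eqn. (16), because $(t^3+p^3)/6=K_0+\theta^3/6$.

**Construction of the corrections.** Let $u$ be any smooth solution of the differential equation (12). Insert $[1+\sum\epsilon^j\Theta Q_j(t,\Theta)]u$ into the recursion (7). Expand in $\epsilon$ and eliminate time derivatives using Eqn. (12). At each order the residual has the form $H(t,\Theta)u$, where the polynomial $H$ does not depend on $u$.

For $u=e^{K_0-\theta\xi}$ the inserted function is the expansion of the exact solution (9). Hence $H(t,\theta)=0$ for all $t$ and $\theta$. The recursion is therefore satisfied to all orders for every $u$.

It remains to meet the boundary condition. Define an operation on polynomials, linear in its first argument, by

$$t^r\theta^l\star U=(\partial-y)^r(\partial-2y)^lU. \tag{17}$$

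At $\xi=0$, multiplication of $\varphi_U$ by $t$ replaces $U/A$ by its derivative. Together with Eqn. (14), this shows that $t^r\Theta^l\varphi_U$ and $\varphi_{t^r\theta^l\star U}$ have the same boundary value. Consequently the series

$$\tilde G=\Big[1+\sum_{j\ge1}\epsilon^j\Theta Q_j(t,\Theta)\Big]\Big[f+\sum_{j\ge1}\epsilon^j\varphi_{U_j}\Big] \tag{18}$$

equals $1$ at $\xi=0$, order by order, if we choose

$$U_j=-Q_j\star1-\sum_{r=1}^{j-1}(\theta Q_r)\star U_{j-r}. \tag{19}$$

**Error estimate.** Truncate Eqn. (18) after the order $\epsilon^J$. By Taylor's theorem and Eqn. (15), the truncation $\tilde G_J$ satisfies the recursion (7) with residual $O(\epsilon^{J+1}T^C)$, uniformly for $\xi\ge0$ and $|t|\le3T$. It satisfies the boundary condition exactly. So it satisfies Eqn. (6) with an error of the same size.

Evaluate $\tilde G_J$ along the chain $Y_n$, freezing it at $1$ after a crossing. This is a martingale up to the above error per step. Start at a time $|t|\le T$ and stop at time $2T$, after $O(T\epsilon^{-2})$ steps.

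If no crossing has occurred by then, fact (b) applies. Apart from a negligible probability, $\xi\ge T$ and no crossing will follow. In that case $\tilde G_J$ is negligible by Eqn. (15). On the exceptional event it is $O(T^C)$. Hence, for every $J$,

$$|G_n(w)-\tilde G_J(t,\xi)|\le C\epsilon^{J-1}T^C\qquad(|t|\le T,\ \xi\ge0). \tag{20}$$

## 4. Finite Size Corrections of the Critical Load

**Distribution of the strength.** Let $n_0$ be the largest index with $t\ge-T$, and put

$$M=\max_{j\le n_0}\,[Y_{j-1}-Y_{n_0}-a_j+a_{n_0}].$$

Then $M$ is independent of $Y_{n_0}$, and $\mathrm{Prob}(M>w)=G_{n_0}(w)$. By fact (a), the probability of $S_N>x_cm$ differs negligibly from that of $Y_{n_0}+M>a_{n_0}$.

The moments of $M$ follow from Eqn. (20), since the range $\xi>T^3$ is negligible by fact (c) and Eqn. (15). We apply Eqn. (16) to each term of $\Theta\tilde G$. In its main term each factor $\Theta$ becomes a factor $\theta$. We obtain $\langle e^{\vartheta M}\rangle\doteq e^{K}\rho(\theta)$, with $K$ evaluated at $n_0$ and

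$$\rho(\theta)=e^{\theta^3/6}\,\mathcal I\Big[e^{-\theta z}\Big(1+\theta\sum_{j\ge1}\epsilon^jU_j\Big)\Big]. \tag{21}$$

The sign $\doteq$ means that the coefficients of each fixed power of $\theta$ agree to all orders in $\epsilon$.

Let $\bar m=\lfloor m\rfloor$, $M'=M-a_{n_0}-\ln q$ and $\Delta=Y_{\bar m}-Y_{n_0}$. Since $\langle e^{\vartheta\Delta}\rangle=R_{n_0}/R_{\bar m}$, Eqn. (9) gives

$$\langle e^{\vartheta M'}\rangle\doteq\langle e^{\vartheta\Delta}\rangle\sum_{r\ge0}e_r(m)\vartheta^r,\qquad\sum_{r\ge0}e_r(m)\vartheta^r=\frac{R_{\bar m}(\vartheta)}{R_m(\vartheta)}\,\rho(\kappa\epsilon^2\vartheta). \tag{22}$$

The second equation defines the $e_r$, with $e_0=1$. Each $e_r(m)$ is a series in $m^{-1/3}$ that starts at order $m^{-2r/3}$. Its coefficients are polynomials in $m-\bar m$.

Let $\mathcal B_k(q)$ be the probability that a binomial$(N,q)$ variable exceeds $k$. Equivalently, $\mathcal B_k(q)=\mathrm{Prob}(Y_k>-\ln q)$. Put $\Lambda(v)=\mathrm{Prob}(Y_{n_0}+v>-\ln q)$. The probability that we want is $\langle\Lambda(M')\rangle$, while

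$$\langle\Lambda^{(r)}(\Delta)\rangle=(q\partial_q)^r\mathcal B_{\bar m}(q).$$

The characteristic function of $Y_{n_0}$ is bounded by $(1+u^2/N^2)^{-cN}$, so $|\Lambda^{(r)}|\le CN^{r/2}$. Both $M'$ and $\Delta$ differ from $\ln(n_0/m)$ by $O(N^{-2/3}T^2)$ in every moment. A Taylor expansion of $\Lambda$ about $\ln(n_0/m)$, stopped before order $r$, thus has mean error $O((N^{-1/6}T^2)^r)$. Comparing the moments through Eqn. (22), we arrive at

$$\mathrm{Prob}(S_N>x_cm)\simeq\sum_{r\ge0}e_r(m)\,(q\partial_q)^r\,\mathcal B_{\bar m}(q), \tag{23}$$

uniformly for $|m-Nq|\le3T\sqrt N$. The $r$-th term is $O(N^{-r/6})$. The leading parts of $e_1$ and $e_2$ contain the known corrections to the mean and the variance.

**Mean strength.** We integrate Eqn. (23) over $m$. Outside the stated range the terms with $r\ge1$ are negligible, and $\mathcal B_{\bar m}$ differs negligibly from $0$ or $1$. The term $r=0$ gives $\sum_k\mathcal B_k=Nq$.

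For the other terms, note that $q\partial_q\mathcal B_{n-1}$ is $n$ times the binomial probability of the value $n$. Put $\alpha_j=1-j/3$. Since $R_n(\alpha)$ is $n^\alpha$ times a series in $1/n$ with leading term $1$, there are unique numbers $e_{rj}$ such that

$$n\int_{n-1}^ne_r(m)\,dm\simeq\sum_{j\ge2r}e_{rj}R_n(\alpha_j).$$

For a binomial$(N,q)$ variable $n$ and $\alpha<0$, the beta integral gives

$$\langle R_n(\alpha)\rangle=\frac{q^\alpha}{\Gamma(-\alpha)}\int_0^q(1-v)^Nv^{-\alpha-1}dv=q^\alpha R_N(\alpha)+O(e^{-cN}). \tag{24}$$

The error remains exponentially small after differentiation in $q$. The final expression also holds for $\alpha=0$, trivially, and for $\alpha=1/3$, by $R_n(\alpha)=nR_{n-1}(\alpha-1)$. Each remaining factor $q\partial_q$ therefore produces a factor $\alpha_j$. This proves the complete expansion

$$\boxed{\ \sigma_c(N)\simeq x_cq+\frac{x_c}{N}\sum_{j\ge2}c_j\,q^{1-j/3}\,\frac{\Gamma(N+1)}{\Gamma(N+j/3)},\qquad c_j=\sum_{1\le r\le j/2}e_{rj}\,\alpha_j^{\,r-1}.\ } \tag{25}$$

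Stopping at $j=J$ leaves an error $O(N^{-(J+1)/3})$. The $c_j$ depend only on the Taylor coefficients of $\psi$, and not on $q$.

**Structure of the coefficients.** The integral of $\partial(z^ry^lA^{-2})$ vanishes. This gives Janson's reduction [11],

$$(l+2)\,\mathcal I[z^ry^{l+1}]=r\,\mathcal I[z^{r-1}y^l]+2l\,\mathcal I[z^{r+1}y^{l-1}]. \tag{26}$$

It expresses every $\mathcal I[U]$ through the numbers

$$\mu_k=\mathcal I[(-z)^k]=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{(-2^{-1/3}z)^k}{\mathrm{Ai}(z)^2}\,dz.$$

Here $\mu_0=1$, and $\mu_1=0.996193\ldots$ is the mean maximum of two-sided Brownian motion minus $u^2/2$ [6,10]. The value $\mu_2\approx0.6706$ follows from the fourth moment of the location of that maximum [11,17].

Assign weight $1$ to $t,\theta,y,\partial$ and weight $2$ to $z$, counted modulo $3$. By Eqn. (10), $k_j$ has weight $j-1$. So do $Q_j$ and $U_j$, and Eqn. (26) preserves the weight. It follows that $c_j$ is a finite linear combination of those $\mu_k$ for which $j+k$ is divisible by $3$. The coefficients are polynomials in $\kappa^{\pm1/3},\gamma_3,\gamma_4,\dots$ with rational coefficients.

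**The first three coefficients.** Eqn. (26) gives $\mathcal I[y]=0$ and $\mathcal I[zy]=\mathcal I[y^3]=\frac12$. With $\eta=(\gamma_3-3)/6$, Eqn. (19) gives

$$U_1=\eta\,(6y^3-10zy+2)-\tfrac13\kappa\,(18y^3-28zy+4),\qquad\mathcal I[U_1]=\kappa/3. \tag{27}$$

At the next order, $-U_2=k_2\star1+\frac12(\theta k_1^2)\star1+(\theta k_1)\star U_1$. Integration by parts gives

$$\mathcal I[t^r\theta^l\star U]=\mathcal I\big[U\,(-\partial)^l(y-\partial)^r1\big].$$

By Eqn. (26), the values of $\mathcal I$ on $z^2,\ zy^2,\ y^4,\ z^3y,\ z^2y^3,\ zy^5,\ y^7$ are $\mu_2$ times $1,\ \frac23,\ \frac45,\ \frac32,\ \frac{11}6,\ \frac{116}{45},\ \frac{58}{15}$. In units of $\mu_2/15$ we then find:

| $F$ | $t$ | $t^4$ | $t^3\theta$ | $t^2\theta^2$ | $t\theta^3$ | $t^6\theta$ | $t^5\theta^2$ | $t^4\theta^3$ | $t^3\theta^4$ | $t^2\theta^5$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathcal I[F\star1]$ | 0 | 28 | 56 | 64 | 32 | 0 | 140 | 448 | 720 | 640 |

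In the same units,

$$\mathcal I[t^3\theta\star U_1]=136\kappa-86\eta,\qquad\mathcal I[t\theta^3\star U_1]=\tfrac12\mathcal I[t^2\theta^2\star U_1]=\tfrac{256}3\kappa-72\eta.$$

Inserting Eqn. (11), we obtain

$$\mathcal I[U_2]=\frac{\mu_2}{270}\big(43\gamma_3^2-21\gamma_4-132\gamma_3-32\kappa\gamma_3+156+288\kappa+16\kappa^2\big). \tag{28}$$

Up to errors $O(m^{-5/3})$, Eqn. (22) now gives

$$e_1=\frac{\mu_1}{\kappa^{1/3}m^{2/3}}+\frac{\frac13-(m-\bar m)}{m}+\frac{\mathcal I[U_2]}{\kappa^{5/3}m^{4/3}},\qquad e_2=\frac{\mu_2}{2\kappa^{2/3}m^{4/3}}.$$

The fractional part $m-\bar m$ averages to $\frac12$, and $\alpha_4=-\frac13$. Therefore

$$\boxed{\begin{aligned}c_2&=\mu_1\kappa^{-1/3},\qquad c_3=-\frac16,\\ c_4&=\frac{\mu_2}{270\,\kappa^{5/3}}\big(43\gamma_3^2-21\gamma_4-132\gamma_3-32\kappa\gamma_3+156+243\kappa+16\kappa^2\big).\end{aligned}} \tag{29}$$

The coefficient $c_2$ reproduces Eqn. (2). The coefficient $c_3$ does not depend on the threshold distribution at all, so the $1/N$ term of $\sigma_c(N)$ is always $-x_c/(6N)$.

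## 5. Highly Disordered Bundles and the Brittle Transition

For the density of Ref. [12], put $L=2\beta\ln10=\beta/\beta_u$. Then

$$x_c=10^\beta/e,\qquad q=1/L,\qquad\psi(s)=-s-\ln(1-s).$$

The function $\psi$ does not involve $\beta$, so all the $c_j$ are pure numbers. With $\kappa=1$, $\gamma_3=2$ and $\gamma_4=6$, we obtain for every fixed $\beta>\beta_u$

$$\sigma_c(\beta,N)=\frac{10^\beta}{e}\left[\frac1L+\frac{\mu_1}{L^{1/3}N^{2/3}}-\frac1{6N}+\frac{133\,\mu_2\,L^{1/3}}{270\,N^{4/3}}+O(N^{-5/3})\right]. \tag{30}$$

**The transition window.** Let $L=1+\lambda\delta$, with $\delta=N^{-1/3}$ and $\lambda$ in a bounded interval. A window of this width is familiar from near-critical epidemics [18].

The strength per fiber is at least $10^{-\beta}$. For loads above this value, Eqns. (5)–(20) remain valid, even if $L\le1$, because the recursion involves only $\psi$. The chain now starts at a time $t$ of order one, so Eqn. (20) applies directly with $n=N$.

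Write the load per fiber as $10^{-\beta}e^{\delta^2v}$. Then

$$\sigma_c(\beta,N)\simeq10^{-\beta}\Big[1+\delta^2\int_0^{T^3}e^{\delta^2v}\,G_N(a_N)\,dv\Big].$$

Larger $v$ are negligible by fact (c), the monotonicity of the probability in the load, and $S_N/N\le10^\beta$. At $n=N$ we have $s=-\lambda\delta+v\delta^2$, $\epsilon=\delta e^{-s/3}$ and $a_N=-\ln(1-v\delta^2/L)$. Hence

$$t=-\lambda+\delta\,(v+\lambda^2/3)+\cdots,\qquad\xi=v-\tfrac53\delta\lambda v+\cdots,$$

with all coefficients polynomial in $\lambda$ and $v$. We expand $\tilde G$ about $(-\lambda,v)$ and integrate term by term, which Eqn. (15) permits. Uniformly in $\lambda$, this gives

$$\sigma_c(\beta,N)\simeq10^{-\beta}\Big[1+\sum_{j\ge0}\Phi_j(\lambda)\,N^{-(j+2)/3}\Big]. \tag{31}$$

The first scaling function is $\Phi_0(\lambda)=\int_0^\infty f(-\lambda,\xi)\,d\xi$. Put $h(t)=\varphi_1(t,0)$, which is explicit by Eqn. (13). Integrating Eqn. (12) over $\xi$ gives $\Phi_0'=\lambda+\frac12h(-\lambda)$. Eqn. (16) gives $\Phi_0-\lambda^2/2\to\mu_1$ as $\lambda\to\infty$. Thus

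$$\Phi_0(\lambda)=\frac{\lambda^2}2+\Psi(\lambda),\qquad\Psi(\lambda)=\mu_1-\frac12\int_\lambda^\infty h(-u)\,du. \tag{32}$$

The second scaling function is the following integral, taken at $t=-\lambda$:

$$\Phi_1=\int_0^\infty\Big[\Big(\xi+\frac{\lambda^2}3\Big)\partial_tf-\frac53\lambda\xi\,\partial_\xi f+k_1(t,\Theta)\varphi_1+\varphi_{U_1}\Big]d\xi.$$

By Eqn. (12), the first two terms give $-\frac12+\frac23\lambda\Phi_0-\frac13\lambda^2\Phi_0'$. By Eqns. (14) and (27),

$$\varphi_{U_1}=\big(\tfrac7{24}\Theta^3-\tfrac56\Theta Z+\tfrac13\big)\varphi_1.$$

We have $\int\varphi_1\,d\xi=1$ and $\int\Theta u\,d\xi=u(t,0)$. The boundary values of $\Theta\varphi_1$, $\Theta^2\varphi_1$ and $Z\varphi_1$ are $2th$, $4t^2h-2h'$ and $\frac12t^2h-h'$. The last two terms of the integral therefore give $\frac13+\frac13t^3-\frac16t^2h+\frac14h'$. Eliminating $h$, we find

$$\Phi_1=\tfrac13+\tfrac23\lambda\Phi_0-\tfrac23\lambda^2\Phi_0'-\tfrac12\Phi_0''. \tag{33}$$

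As a check, for large $\lambda$ this becomes $-\frac13\lambda^3+\frac23\mu_1\lambda-\frac16$. That is exactly the $1/N$ term obtained by putting $L=1+\lambda\delta$ in Eqn. (30).

**The apparent exponent.** For $\lambda\ge0$, Eqn. (31) gives

$$\sigma_c(\beta,N)-\sigma_c(\beta)=10^{-\beta}\,\Psi(\lambda)\,N^{-2/3}+O(1/N).$$

The function $h$ is nonnegative, analytic and not identically zero. So $\Psi$ increases strictly, from $\Psi(0)=0.695529\ldots$ [10] to $\mu_1$. In particular, $\nu=3/2$ also at $\beta=\beta_u$, but with a smaller amplitude.

Each fit in Ref. [12] spans a factor $64$ in size. The exponent measured between $N$ and $64N$ at the same $\beta$ satisfies, as $N\to\infty$ with $\lambda$ fixed,

$$\frac1{\nu_{\rm eff}}\to\frac23-\frac{\ln[\Psi(4\lambda)/\Psi(\lambda)]}{\ln64}. \tag{34}$$

The limiting $\nu_{\rm eff}$ depends only on $(\beta-\beta_u)N^{1/3}$. It lies strictly between $3/2$ and $1.73$ for every $\lambda>0$, and it tends to $3/2$ as $\lambda\to0$ and as $\lambda\to\infty$. This accounts for the data collapse and the overshoot in Ref. [12], although the fitting procedure there is not identical to this two-point estimate.

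**The brittle regime.** For fixed $L<1$ a standard random walk argument suffices. Let $E_k$ be the partial sums of independent unit exponentials. Then $N\ln(10^\beta S_N/N)$, which lies between $0$ and $LN$, has the law of

$$\max_{k\le N}\Big[\frac{LNE_k}{E_{N+1}}+N\ln\Big(1-\frac{k-1}N\Big)\Big].$$

Fix $L'$ with $L<L'<1$. Outside an event of exponentially small probability, this maximum is at most $\max_k(L'E_k-k+1)$, which is integrable. It converges almost surely to $M_\infty=\max_k(LE_k-k+1)$.

Let $\zeta>0$ solve $1-e^{-\zeta}=L\zeta$. Then $e^{\zeta(LE_k-k)}$ is a martingale, and the overshoot above any level is exponential with mean $L$. Optional stopping gives $\mathrm{Prob}(M_\infty>w)=e^{-\zeta w}$. By dominated convergence,

$$\sigma_c(\beta,N)=10^{-\beta}\Big[1+\frac1{\zeta N}+o(1/N)\Big], \tag{35}$$

so that $\nu=1$ for $\beta<\beta_u$.

## 6. Summary

The strength of an ELS bundle obeys an exact recursion with an exact boundary condition. We have solved this recursion to all orders, with an error bound. The solution gives complete asymptotic expansions for the distribution of the strength, Eqn. (23), and for the mean critical load, Eqn. (25), under the assumptions of section 2. After the known $N^{-2/3}$ correction come the universal term $-x_c/(6N)$ and the explicit $N^{-4/3}$ term of Eqn. (29). All higher terms follow from Eqns. (19) and (26).

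For the highly disordered bundle, the fitted law (3) is replaced by Eqn. (30) above the brittle transition, Eqn. (31) across it, and Eqn. (35) below it. The correction exponent takes only the values $3/2$ and $1$. The series are asymptotic, and we make no claim about their convergence.
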